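\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Zbar}{\overline{\mathbf{Z}}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\uZ}{\underline{\mathrm{Z}}^1}
\newcommand{\LG}{{}^{L}G}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

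\title{Components of the moduli space of L-parameters via a trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dat, Helm, Kurinczuk and Moss conjectured a description of the connected components of the moduli space of L-parameters over $\Zbar[1/p]$. Cotner proved it, over every integral domain over $\Zbar[1/p]$, by an argument that treats type A separately. We give a shorter proof with no case analysis. A component determines a nonempty subset of a Weyl group. We show that the density of this subset is an algebraic integer, and is therefore $1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a nonarchimedean local field with residue field $\bF_q$ of characteristic $p$, and let $\hat G$ be the dual of a connected reductive $F$-group $G$. Categorical forms of the local Langlands correspondence \cite{Zhu}, \cite{FS} relate the blocks of smooth representations of $G(F)$ over a ring $R$ to the connected components of a moduli space of L-parameters over $R$. We work with the space $\uZ(W_F^0,\hat G)$ of \cite{DHKM}, which classifies $1$-cocycles on a discretized form $W_F^0$ of the Weil group.

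Let $R$ be a $\Zbar[1/p]$-algebra, and let $D$ be the set of positive integers invertible in $R$. A parameter over $R$ has two discrete invariants. The first is, roughly, its restriction $\phi$ to the pro-$D$ part of inertia. The second is a homomorphism $\alpha$ from $W_F^0$ to the component group of a twisted centralizer of $\phi$. They give a decomposition
\begin{equation}\label{eq:decomp}
\uZ(W_F^0,\hat G)_R=\coprod_{(\phi,\alpha)}\uZ(W_F^0,\hat G)_{\phi,\alpha}\otimes R,
\end{equation}
indexed by conjugacy classes of the pairs that occur. The definitions are given in Section~\ref{ss:decomp}. Our aim is a simple proof of the following theorem.

\begin{theorem}\label{thm:intro}
If $R$ is an integral domain, or more generally if $\Spec R$ is connected, then each summand of \eqref{eq:decomp} is connected.
\end{theorem}

The case $R=\Zbar[1/p]$ is \cite[Conjecture 4.3]{DHKM}. It was proved in \cite[\S4]{DHKM} when the center of $\hat G$ is smooth, and the cases $R=\Zbar_\ell$ and $R=\overline{\bF}_\ell$ were settled there too. For general integral domains, both \eqref{eq:decomp} and the theorem are due to Cotner \cite[Theorems 1.3 and 4.4]{Cot}. His is the only complete proof that we know of. It uses flatness and purity of the moduli space, a twisted Chevalley--Steinberg isomorphism, and a study of isogenies, in order to reduce to the intersection pattern of certain finite subschemes $A_w$ of a torus, indexed by elements of a Weyl group. Outside type A these subschemes have a common point. In type A two of them can be disjoint \cite[Example 5.11]{Cot}, and an appendix joins them by explicit chains of congruences.

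Our proof needs none of these three tools, and it does not use the classification of root systems. It has four steps.
\begin{enumerate}
\item (Section~\ref{s:tame}) Restate the problem in terms of pairs $(x,y)$ with $yxy^{-1}=x^q$ in a disconnected reductive group.
\item (Section~\ref{ss:toral}) Show that the pairs normalizing a maximal torus in a suitable way form connected sets $Y_w$, indexed by a Weyl group $\Omega$.
\item (Section~\ref{ss:deform}) Show that every component contains some $Y_w$.
\item (Sections~\ref{ss:trace} and~\ref{ss:link}) Given a component, let $S$ be the set of $w$ such that it contains $Y_w$. Show that $|S|/|\Omega|$ is an algebraic integer, so that $S=\Omega$.
\end{enumerate}

The new idea is step (4), which shows that the required congruences exist without exhibiting any. Steps (1) and (2) adapt the tame reduction and the torus calculations of \cite{DHKM} and \cite{Cot}. From \cite[\S5]{Cot} we also take the schemes $A_w$, the use of complete reducibility in step (3), and the use of Steinberg's connectedness theorem. The trace identity behind step (4) is a variant of Dwork's trace formula \cite{Dwork}. The average that it computes is known from the theory of Gelfand--Graev representations; see Remark~\ref{rem:credit}. Excluding idempotents by the integrality of a trace is a classical device, familiar from integral group rings.

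Section~\ref{s:example} illustrates step (4) for $\SL_2$. The results that we quote, apart from the standard structure theory of reductive groups \cite{SGA3}, are stated in Sections~\ref{ss:finite} and~\ref{ss:disconnected}. No result of \cite{Cot} is used.

\subsection{Notation}
Connected spaces are nonempty. Fix $R$ with connected spectrum, and let $D$ be as above, so $p\in D$. Let $D'$ be the set of positive integers with no prime factor in $D$, and put $\Lambda=\Zbar[D^{-1}]$. This is a B\'ezout domain with algebraically closed fraction field. Hence $\Lambda^\times$ is divisible, line bundles over $\Lambda$ are trivial, and finite \'etale $\Lambda$-schemes are constant. The letter $k$ always denotes an algebraically closed field over $\Lambda$. Its characteristic is $0$ or lies in $D'$.

A $k$-point $g$ of a linear algebraic group is a \emph{$D'$-element} if $g^b$ is unipotent for some $b\in D'$. If the semisimple part of $g$ has finite order, then $g$ is uniquely a product $g_Dg_{D'}$ of commuting elements, where $g_D$ has order in $D$ and $g_{D'}$ is a $D'$-element. Both factors lie in the Zariski closure of $\langle g\rangle$, and homomorphisms respect the factorization. We use the same notation for the analogous factors of a torsion element of any group, or of an element of a profinite group.

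From now on $\hat G$ is any split reductive group scheme over $\mathcal O_K[D^{-1}]$, for a number field $K$, on which $W_F$ acts through a finite quotient $W$. We regard it as a group over $\Lambda$ and put $\LG=\hat G\rtimes W$. We identify cocycles with homomorphisms to $\LG$ that lift the projection to $W$, and we enlarge $W$ when convenient.

\section{An example}\label{s:example}

This section is only motivation. Let $q$ be odd, $R=\Zbar[1/p]$ and $\hat G=\SL_2$. Let Frobenius act trivially, and let a generator of tame inertia act by conjugation by $\diag(\zeta,\zeta^{-1})$, where $\zeta^{q-1}=-1$. Tame parameters are then pairs $(x,y)$ in $\SL_2$ with $yxy^{-1}=-x^q$. Take $x=\diag(a,a^{-1})$. According as $y$ is diagonal or antidiagonal, $a$ lies in
\[
A_-=\{a^{q-1}=-1\}\qquad\text{or}\qquad A_+=\{a^{q+1}=-1\}.
\]
Connectedness comes down to the fact that $A_-$ and $A_+$ meet. They visibly do so modulo $2$, but here is a way to see that they meet without finding a common point.

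Write $\av_\pm(f)$ for the mean of a function $f$ on $A_\pm(\bC)$. For $n\geq 1$, each mean of $a^n+a^{-n}$ is $0$ or $\pm2$. So $\frac12(\av_-(f)+\av_+(f))$ lies in $\Zbar$ for every $f\in\Zbar[a,a^{-1}]$ with $f(a)=f(a^{-1})$. If $A_-$ and $A_+$ were disjoint over $\Zbar$, some Laurent polynomial $g$ over $\Zbar$ would equal $1$ on $A_-$ and $0$ on $A_+$. Taking $f(a)=g(a)g(a^{-1})$ would give $\frac12\in\Zbar$.

\section{Preliminaries}

\subsection{Cocycles of finite groups}\label{ss:finite}
The following result is already needed to define \eqref{eq:decomp}.

\begin{theorem}[{\cite[Appendix A, especially A.9, A.12, A.13]{DHKM}}]\label{thm:finite}
Let $\Delta$ be a finite solvable group of order in $D$ acting on $\hat G$. The $\Lambda$-scheme $\uZ(\Delta,\hat G)$ is a disjoint union of open orbits $\hat G\cdot\phi\cong\hat G/Z_{\hat G}(\phi)$ of $\Lambda$-points $\phi$. Each centralizer $Z_{\hat G}(\phi)$ is smooth and affine, with split reductive identity component and finite constant component group.
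\end{theorem}

\subsection{Disconnected reductive groups}\label{ss:disconnected}

\begin{theorem}[{\cite[7.2 and 8.2]{St}}]\label{thm:steinberg}
Let $H$ be a connected reductive $k$-group.
\begin{enumerate}
\item Every automorphism of $H$ preserves a Borel subgroup.
\item If $H$ is semisimple and simply connected, then the fixed points of an automorphism preserving a Borel pair form a connected group.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[3.7, 3.10 and \S6.3]{BMR}, \cite{Martin}}]\label{thm:closed}
Let $\cG$ be a linear algebraic $k$-group with reductive identity component $\cG^\circ$. Let $x,y\in\cG(k)$, and suppose that $y$ normalizes the Zariski closure of $\langle x\rangle$. If the $\cG^\circ$-conjugacy class of the pair $(x,y)$ is closed, then so is that of $x$.
\end{theorem}

This combines two statements from the cited papers. A tuple has closed orbit exactly when the closed subgroup that it generates is completely reducible, and complete reducibility passes to closed normal subgroups.

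\subsection{A trace formula}\label{ss:trace}
Let $A$ be a split torus over $\Zbar$, let $\tau$ be an automorphism of $A$ of finite order, and put $\theta(a)=\tau(a)^q$. Let a finite group $\Omega$ act on the scheme $A$. We assume that each $w\in\Omega$ acts by a group automorphism, its \emph{linear part}, followed by a translation. We also assume that there is an automorphism $w\mapsto w^\tau$ of $\Omega$ with
\begin{equation}\label{eq:compat}
\theta(w\cdot a)=w^\tau\cdot\theta(a).
\end{equation}
Define
\[
\delta_w(a)=\theta(a)\,(w\cdot a)^{-1},\qquad A_w=\delta_w^{-1}(1)\subset A.
\]
By \eqref{eq:compat}, we have $v\cdot A_w=A_{v^\tau wv^{-1}}$ for $v\in\Omega$.

Again by \eqref{eq:compat}, $\tau$ normalizes the group of linear parts, so together they generate a finite group. Choose a Euclidean norm on $X^*(A)\otimes\mathbf R$ that is invariant under this group. The linear part $\delta_w^0$ of $\delta_w$ satisfies
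\begin{equation}\label{eq:expand}
\|\chi\circ\delta_w^0\|\geq(q-1)\|\chi\|\geq\|\chi\|\qquad(\chi\in X^*(A)).
\end{equation}
So $\delta_w^0$ is an isogeny, $A_w$ is finite over $\Zbar$, and $A_w(\bC)$ is a coset of the complex kernel of $\delta_w^0$. Write $\av_w(f)$ for the mean of a function $f$ on $A_w(\bC)$.

\begin{lemma}\label{lem:integral}
If $f\in\Zbar[A]$ is $\Omega$-invariant, then $\frac1{|\Omega|}\sum_{w\in\Omega}\av_w(f)$ is an algebraic integer.
\end{lemma}

\begin{proof}
For $g\in\bC[A]$, let $\psi(g)$ be the function whose value at $a$ is the mean of $g$ on $\theta^{-1}(a)$. Then $\psi(\chi\circ\theta)=\chi$ for each character $\chi$, and $\psi$ kills the characters not of the form $\chi\circ\theta$. By \eqref{eq:compat}, $\psi$ sends $\Omega$-invariant functions to $\Omega$-invariant functions.

Let $r\geq0$ bound the norms of the characters occurring in $f$, and let $M\subset\bC[A]$ be the finite-dimensional space spanned by the characters of norm at most $r$. The operators $w^*\colon g\mapsto g\circ w$ preserve $M$. So does $U\colon g\mapsto\psi(fg)$, because $2r/q\leq r$. We claim that
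\begin{equation}\label{eq:trace}
\tr(Uw^*\mid M)=\av_w(f).
\end{equation}
Both sides are linear in $f\in M$, so it suffices to check this with $f$ replaced by a character $\lambda$ of norm at most $r$. The diagonal entry of $Uw^*$ at $\chi$ is the coefficient of $\chi\circ\theta$ in $\lambda\cdot(\chi\circ w)$. It equals $c$ if $\lambda=c\cdot(\chi\circ\delta_w)$ for a scalar $c$, and it is $0$ if there is no such scalar. If $\lambda$ is nontrivial on $\ker\delta_w^0$, then no $\chi$ contributes and both sides of \eqref{eq:trace} vanish. Otherwise $\lambda=c\cdot(\chi\circ\delta_w)$ for a unique pair $(c,\chi)$, and $\|\chi\|\leq r$ by \eqref{eq:expand}. Then both sides equal $c$. This proves the claim.

The operator $\frac1{|\Omega|}\sum_w w^*$ is a projection onto $M^\Omega$, and $U$ preserves $M^\Omega$ because $f$ is invariant. Hence
\[
\frac1{|\Omega|}\sum_{w\in\Omega}\av_w(f)=\tr(U\mid M^\Omega).
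\]
The right side is a sum of eigenvalues of $U$ on $M$. These are algebraic integers, since the matrix of $U$ in the basis of characters has entries in $\Zbar$.
\end{proof}

\begin{prop}\label{prop:meet}
Let $S$ be a nonempty proper subset of $\Omega$ that is stable under $w\mapsto v^\tau wv^{-1}$ for all $v\in\Omega$. Then the $\Zbar$-schemes $A_w$ and $A_{w'}$ meet for some $w\in S$ and $w'\notin S$.
\end{prop}

\begin{proof}
If not, the $\Omega$-stable closed subschemes $\bigcup_{w\in S}A_w$ and $\bigcup_{w\notin S}A_w$ of the affine scheme $A$ are disjoint. So some $g\in\Zbar[A]$ is $1$ on the first and $0$ on the second. The invariant function $f=\prod_{v\in\Omega}g\circ v$ has the same property. Lemma~\ref{lem:integral} now shows that $|S|/|\Omega|$ is an integer, which is absurd.
\end{proof}

\begin{remark}\label{rem:credit}
Suppose that $\Omega$ is a Weyl group acting linearly. The groups $A_w(\bC)$ are then the maximal tori of a finite reductive group. By a formula of Bonnaf\'e and Kessar \cite[(3.5)]{BK}, the average in Lemma~\ref{lem:integral} is the symmetrizing form on the endomorphism algebra of a Gelfand--Graev representation. Li \cite[Proposition 2.2]{Li} proved that this form is integral on Brauer characters; see also \cite{LS}. In the linear case Proposition~\ref{prop:meet} is trivial, since every $A_w$ contains $1$. Its content lies in allowing translations.
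\end{remark}

\section{Reduction to tame parameters}\label{s:tame}

\subsection{The decomposition}\label{ss:decomp}
Let $P_F\subset I_F$ be the wild inertia and inertia subgroups of $W_F$. Fix a topological generator $s$ of $I_F/P_F$ and an arithmetic Frobenius $\Fr\in W_F/P_F$. The group $W_F^0$ is the preimage in $W_F$ of the abstract group $\langle s,\Fr\rangle\cong\bZ[1/q]\rtimes\bZ$. The scheme $\uZ(W_F^0,\hat G)$ classifies cocycles on $W_F^0$ that are trivial on an open subgroup of $P_F$.

By the Schur--Zassenhaus theorem, $P_F$ has a closed complement in $I_F$, unique up to $P_F$-conjugacy. Lift $s$ to this complement, and choose a lift of $\Fr$ that normalizes it. Then
\[
W_F^0=P_F\rtimes\langle s,\Fr\mid \Fr\, s\,\Fr^{-1}=s^q\rangle .
\]
The maximal pro-$D$ subgroup of $I_F$ is $I^D=P_F\rtimes\overline{\langle s_D\rangle}$. Its finite quotients are solvable.

Connectedness is a topological property, so we need only describe the geometric points of the summands. Let $\vp\colon W_F^0\to\LG(k)$ be a parameter. As $\vp(s)$ is conjugate to $\vp(s)^q$, its semisimple part has finite order prime to $p$. Define a cocycle $r_D(\vp)\colon I^D\to\LG(k)$ with open kernel by
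\[
r_D(\vp)|_{P_F}=\vp|_{P_F},\qquad r_D(\vp)(s_D)=\vp(s)_D.
\]
This is well defined, because $s_D$ and $\vp(s)_D$ induce the same automorphism of the finite group $\vp(P_F)$, namely the $D$-part of the automorphism induced by $s$. It is the invariant $r_D$ of \cite[\S4.2]{Cot}, which is recorded there by the element $(\vp(s)_D)^b$ for a suitable $b\in D'$.

By Theorem~\ref{thm:finite}, $r_D(\vp)$ is $\hat G(k)$-conjugate to a cocycle $\phi\colon I^D\to\LG(\Lambda)$. Fix such a $\phi$. It factors through a finite quotient $\Delta$ of $I^D$ on which $W_F$ acts by conjugation, and we may assume that this action factors through $W$. The twisted centralizer of $\phi$ is
\[
\cH=\{(g,w)\in\LG:\ (g,w)\,\phi(i)\,(g,w)^{-1}=\phi(wiw^{-1})\text{ for all }i\in I^D\}.
\]
Each fiber of $\cH\to W$ is a transporter between two $\Lambda$-points of $\uZ(\Delta,\hat G)$, so it is empty or a $Z_{\hat G}(\phi)$-torsor. Thus $\cH$ is smooth and affine, its identity component is split reductive, and $\pi_0(\cH)$ is finite \'etale, hence constant.

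If $r_D(\vp)=\phi$, then $\vp$ takes values in $\cH(k)$, as one checks on $P_F$, $s$ and $\Fr$. So $\vp$ induces a homomorphism $\alpha_\vp\colon W_F^0\to\pi_0(\cH)$. Let $r_D^{-1}(\phi)_\alpha$ be the locus where $r_D(\vp)=\phi$ and $\alpha_\vp=\alpha$, and call $(\phi,\alpha)$ \emph{admissible} if this locus is nonempty. The summand $\uZ(W_F^0,\hat G)_{\phi,\alpha}$ consists of the $\hat G$-conjugates of points of $r_D^{-1}(\phi)_\alpha$. Here is the precise form of Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main}
If $(\phi,\alpha)$ is admissible, then $r_D^{-1}(\phi)_\alpha\otimes R$ and $\uZ(W_F^0,\hat G)_{\phi,\alpha}\otimes R$ are connected.
\end{theorem}

\begin{remark}
The summands are open, so they are exactly the connected components. This is part of the setup of \cite{Cot} and is not used below, but here is the reason. Embed $\LG$ in $\GL_N$, write $q^{N!}-1=ab$ with $a\in D$ and $b\in D'$, and choose $c$ with $bc\equiv1\pmod a$. At every geometric point, $\vp(s)^{ab}$ is unipotent and
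\[
\vp(s)_D=\vp(s)^{bc}\,\bigl(\vp(s)^{ab}\bigr)^{-c/a}.
\]
The last factor is a truncated binomial series with coefficients in $\bZ[1/a]$. So, locally on the reduced moduli space, $r_D$ is a morphism to some $\uZ(\Delta,\hat G)$. Openness follows because orbit maps in $\uZ(\Delta,\hat G)$ are smooth and $\alpha_\vp$ is locally constant on $r_D^{-1}(\phi)$.
\end{remark}

\subsection{Pairs}
We deduce Theorem~\ref{thm:main} from the following statement.

\begin{theorem}\label{thm:pairs}
Let $\cH$ be a smooth affine $\Lambda$-group scheme with split reductive identity component $H$ and finite constant component group. Let $\xi,\eta\in\pi_0(\cH)$ satisfy $\eta\xi\eta^{-1}=\xi^q$, with $\xi$ of order in $D'$, and let $H_\xi,H_\eta\subset\cH$ be the corresponding components. Put
\[
X=\{(x,y)\in H_\xi\times H_\eta:\ yxy^{-1}=x^q\}.
\]
Then the subspace $Y\subset X_R$ of points at which $x$ is a $D'$-element is connected.
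\end{theorem}

\begin{proof}[Proof that Theorem~\ref{thm:pairs} implies Theorem~\ref{thm:main}]
Take $\cH$ to be the twisted centralizer of $\phi$. Put $\eta=\alpha(\Fr)$, and let $\xi$ be determined by $H_\xi=\phi(s_D)^{-1}H_{\alpha(s)}$. For any geometric point $\vp$ of $r_D^{-1}(\phi)_\alpha$, the pair $(\vp(s)_{D'},\vp(\Fr))$ lies in $X$, and its first entry is a $D'$-element. By admissibility such a $\vp$ exists, so $\xi$ and $\eta$ satisfy the hypotheses of Theorem~\ref{thm:pairs}.

Conversely, let $(x,y)$ be a point of $X$ with values in any $\Lambda$-algebra. Then $x$ lies over the image of $s_D^{-1}s$ in $W$, and $y$ lies over the image of $\Fr$. By the definition of $\cH$, the element $x$ commutes with $\phi(s_D)$, and $y\phi(s_D)y^{-1}=\phi(s_D)^q$. So the formulas
\[
\vp|_{P_F}=\phi|_{P_F},\qquad\vp(s)=\phi(s_D)\,x,\qquad\vp(\Fr)=y
\]
respect the presentation of $W_F^0$, and they define a morphism $X\to\uZ(W_F^0,\hat G)$. At a geometric point where $x$ is a $D'$-element, we have $\vp(s)_D=\phi(s_D)$, whence $r_D(\vp)=\phi$ and $\alpha_\vp=\alpha$. Thus $r_D^{-1}(\phi)_\alpha\otimes R$ is the image of $Y$, and it is connected. The union of its conjugates is connected too, since $\hat G$ has connected geometric fibers.
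\end{proof}

\section{Proof of Theorem~\ref{thm:pairs}}

Fix a Borel pair $(B,T)$ of $H$ with $T$ split. For $b\in D'$, which is prime to $q$, put
\[
\Gamma_b=\langle\sigma,\gamma\mid\sigma^b=1,\ \gamma\sigma\gamma^{-1}=\sigma^q\rangle=\bZ/b\rtimes\bZ .
\]
Since $H$ has connected geometric fibers, conjugation by $H$ preserves each connected component of $Y$.

\subsection{Toral pairs}\label{ss:toral}

\begin{lemma}\label{lem:toral}
Suppose that $x_1\in H_\xi(\Lambda)$ normalizes $(B,T)$, that $y_1\in H_\eta(\Lambda)$ normalizes $T$, and that $y_1x_1y_1^{-1}=t_1x_1^q$ with $t_1\in T(\Lambda)$.
\begin{enumerate}
\item There is a $\Lambda$-point $(x,y)$ of $X\cap(Tx_1\times Ty_1)$ such that $x$ has order in $D'$.
\item The space $Y\cap(Tx_1\times Ty_1)_R$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\in D'$ be the order of $\xi$. Then $x_1^m\in T(\Lambda)$. Some power of $y_1$ also lies in $T(\Lambda)$, since the Weyl group is finite. So conjugation by $x_1$ and $y_1$ gives automorphisms $\sigma$ and $\gamma$ of $T$ of finite order, and these define an action of $\Gamma_m$.

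(1) The pair $(tx_1,t'y_1)$ lies in $X$ exactly when $h(t,t')=t_1^{-1}$, where $h\colon T\times T\to T$ is the homomorphism
\[
h(t,t')=t'\,\sigma^q(t')^{-1}\cdot\gamma(t)\cdot\bigl(t\,\sigma(t)\cdots\sigma^{q-1}(t)\bigr)^{-1}.
\]
As $\sigma^q$ generates $\langle\sigma\rangle$, the image of $h$ contains the $\gamma$-stable subtorus $(1-\sigma^q)T=(1-\sigma)T$. Modulo this subtorus, $h$ induces $t\mapsto\gamma(t)t^{-q}$, which is an isogeny because $\gamma$ has finite order. So $h$ is surjective. It is then surjective on $\Lambda$-points, since $\Lambda^\times$ is divisible, and we obtain a solution $(x,y)$. The element $x^m\in T(\Lambda)$ satisfies $\gamma(x^m)=(x^m)^q$, so it has finite order. Thus $x$ has finite order. Its factor $x_D$ lies in $T(\Lambda)$, and $(x_{D'},y)$ is the required point.

(2) By (1) we may assume that $(x_1,y_1)\in X(\Lambda)$ and that $x_1$ has order in $D'$. A geometric point of $Tx_1$ has its $m$th power in $T$, so it is a $D'$-element exactly when it has order in $D'$. Our space is therefore the directed union of the loci $x^b=1$, where $b\in D'$ runs over the multiples of the order of $x_1$. The map $c\mapsto(c(\sigma)x_1,c(\gamma)y_1)$ identifies such a locus with $E_R$, where $E=\uZ(\Gamma_b,T)$. It suffices to show that $E_R$ is connected.

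The group $E$ is the kernel of a homomorphism of split tori, so $E\cong\Gm^d\times\prod_i\mu_{n_i}$. We claim that $b^2$ kills $\pi_0(E_\bC)$. Let $c\in E(\bC)$. The coboundaries form a connected subgroup, and $b$ kills $\mathrm H^1(\bZ/b,T(\bC))$. So, modulo $E_\bC^\circ$, the cocycle $c^b$ is trivial on $\sigma$. The cocycles trivial on $\sigma$ form a group isomorphic to $T^\sigma$. The $b$th power of any element of $T^\sigma$ lies in the image of the norm $1+\sigma+\dots+\sigma^{b-1}\colon T\to T^\sigma$, and this image is connected. The claim follows, so every $n_i$ lies in $D'$.

Now $E_R$ is covered by the translates of the connected scheme $\mathbf G_{\mathrm m,R}^d$ by the elements of $\prod_i\mu_{n_i}(\Lambda)$. If two such elements differ by an element of $\ell$-power order, with $\ell\in D'$ prime, then the two translates meet over $\Spec R/\ell$. This base is nonempty by the definition of $D$. Elements of prime-power order generate $\prod_i\mu_{n_i}(\Lambda)$, so $E_R$ is connected.
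\end{proof}

Borel pairs of $H$ are conjugate \'etale locally, and the stabilizer of $(B,T)$ in $H$ is $T$. So the elements of $H_\xi$ that normalize $(B,T)$ form a $T$-torsor, and likewise for $H_\eta$. These torsors are trivial, because line bundles over $\Lambda$ are. Any sections $x_1,y_1$ of them satisfy the hypotheses of Lemma~\ref{lem:toral}. We may thus fix
\[
(x_0,y_0)\in X(\Lambda)\ \text{ normalizing }(B,T),\qquad\text{and }b\in D'\text{ with }x_0^b=1.
\]
Let $\Omega$ be the subgroup of the Weyl group of $(H,T)$ fixed by $x_0$. For $w\in\Omega$, choose a representative $n_w\in H(\Lambda)$ and put
\[
Y_w=Y\cap(Tx_0\times Ty_0n_w)_R.
\]
Lemma~\ref{lem:toral}, applied to $(x_0,y_0n_w)$, shows that $Y_w$ is connected.

\subsection{Deformation to toral pairs}\label{ss:deform}

\begin{lemma}\label{lem:deform}
Every connected component of $Y$ contains some $Y_w$.
\end{lemma}

\begin{proof}
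Let $(x,y)$ be a $k$-point of $Y$. We move it within its component until it lies in some $Y_w$. The closure of its $H_k$-orbit is connected, lies in $Y$, and contains a closed orbit. So we may assume that the orbit of $(x,y)$ is closed. Conjugation by $y$ maps the Zariski closure of $\langle x\rangle$ into itself. It does so surjectively, as one sees by comparing dimensions and numbers of components. By Theorem~\ref{thm:closed}, the orbit of $x$ is closed.

By Theorem~\ref{thm:steinberg}(1), we may conjugate so that $x$ normalizes $B$. Then $x=utx_0$, with $t\in T(k)$ and $u$ in the unipotent radical of $B$. The sum $\nu$ of the positive coroots is fixed by $x_0$, so $\lim_{z\to0}\nu(z)x\nu(z)^{-1}=tx_0$. Since the orbit of $x$ is closed, we may conjugate again so that $x\in T(k)x_0$. In particular $x$ has finite order in $D'$. Hence $\langle x^q\rangle=\langle x\rangle$, and $y$ normalizes the reduced identity component $Z$ of the centralizer of $x$ in $H_k$.

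Let $T_1$ be the reduced identity component of $T_k^x$. It contains the image of the regular cocharacter $\nu$, so its centralizer in $H_k$ is $T_k$. It follows that $T_1$ is a maximal torus of $Z$. By conjugacy of maximal tori, there is $z\in Z(k)$ such that $yz$ normalizes $T_1$, and hence $T_k$. The connected family $\{x\}\times yZ$ lies in $Y$, so we may replace $y$ by $yz$. Then $y=y_0n$ with $n\in H(k)$ normalizing $T_k$, and
\[
nxn^{-1}=y_0^{-1}x^qy_0\in T(k)x_0 .
\]
So the class $w$ of $n$ lies in $\Omega$, and $(x,y)\in Y_w$.
\end{proof}

\subsection{Connecting the toral loci}\label{ss:link}
Let $H'$ be the simply connected cover of the derived group of $H$, and let $(B',T')$ be the Borel pair induced by $(B,T)$. The action of $\Gamma_b$ on $H$ through $(x_0,y_0)$ lifts uniquely to $H'$, and it preserves $(B',T')$. We obtain a homomorphism
\[
\pi\colon H'\rtimes\Gamma_b\to\cH,\qquad\pi(\sigma)=x_0,\quad\pi(\gamma)=y_0.
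\]

Let $A$ be the split $\Zbar$-torus with character group $X^*(T')^\sigma$, so that $A_\Lambda=T'/(1-\sigma)T'$. For $x=t\sigma\in T'\sigma$, write $[x]$ for the image of $t$ in $A$. Two $k$-points of $T'\sigma$ have the same image exactly when they are $T'(k)$-conjugate. We also have
\begin{equation}\label{eq:norm}
x^b=t\,\sigma(t)\cdots\sigma^{b-1}(t).
\end{equation}
As a function of $t$, the right side is a homomorphism that factors through $A_\Lambda$. Its image in $A$ is $[x]^b$.

Let $w\in\Omega$ act on $A_\Lambda$ by $w\cdot[x]=[nxn^{-1}]$, where $n\in H'(\Lambda)$ represents $w$. This is the usual linear action of $w$, followed by translation by $c_w=[n\sigma n^{-1}]$. Since $(n\sigma n^{-1})^b=1$, equation \eqref{eq:norm} gives
\begin{equation}\label{eq:cw}
c_w^b=1.
\end{equation}
In particular, the action is defined over $\Zbar$. As $\gamma$ normalizes $\langle\sigma\rangle$, it acts on $A$ and on $\Omega$, with finite order. Let $\tau$ be the action of $\gamma^{-1}$ on each. Then $\theta(a)=\tau(a)^q$ is given by
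\[
\theta([x])=[\gamma^{-1}x^q\gamma],
\]
and \eqref{eq:compat} follows at once. We are now in the setting of Section~\ref{ss:trace}.

\begin{lemma}\label{lem:link}
If the $\Zbar$-schemes $A_w$ and $A_{w'}$ meet, then $Y_w$ and $Y_{w'}$ lie in the same connected component of $Y$.
\end{lemma}

\begin{proof}
We first find a common point of order in $D'$ over a field $k$ over $R$. The intersection is finite over $\Zbar$, so it has a point in a residue field $\Zbar/\mathfrak m\cong\overline{\bF}_\ell$ for some prime $\ell$. Lift this point to a torsion point $a\in A(\Zbar)$. The torsion points $\delta_w(a)$ and $\delta_{w'}(a)$ are trivial modulo $\mathfrak m$, so they have $\ell$-power order. By \eqref{eq:cw}, the maps $\delta_w$ and $\delta_{w'}$ commute with taking $D'$-parts of torsion points. After replacing $a$ by $a_{D'}$, we may therefore assume that $a$ has order in $D'$, and that the orders of $\delta_w(a)$ and $\delta_{w'}(a)$ are powers of $\ell$ lying in $D'$. If $\ell\in D$, then both points are trivial, and we take any $k$ over $R$. If $\ell\notin D$, we take $k$ over $R$ of characteristic $\ell$. In either case $a$ gives a point of $A_w(k)\cap A_{w'}(k)$.

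Choose $x\in T'(k)\sigma$ with $[x]=a$. By \eqref{eq:norm}, $x$ has order in $D'$. We have $w\cdot a=\theta(a)=w'\cdot a$. After adjusting representatives $n,n'\in H'(k)$ of $w,w'$ by elements of $T'(k)$, this becomes
\[
nxn^{-1}=\gamma^{-1}x^q\gamma=n'xn'^{-1}.
\]
Thus $n^{-1}n'$ lies in the centralizer $Z'$ of $x$ in $H'_k$. This group is connected by Theorem~\ref{thm:steinberg}(2), since $x$ preserves $(B',T')$. The pairs
\[
\bigl(\pi(x),\ \pi(\gamma nz)\bigr),\qquad z\in Z',
\]
form a connected family in $Y$. It meets $Y_w$ at $z=1$, and it meets $Y_{w'}$ at $z=n^{-1}n'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Let $C$ be the connected component of $Y$ containing $Y_1$, and let $S=\{w\in\Omega: Y_w\subset C\}$. For $v\in\Omega$, conjugation by $n_v$ preserves $C$ and carries $Y_w$ to $Y_{v^\tau wv^{-1}}$. So $S$ is nonempty and stable under $w\mapsto v^\tau wv^{-1}$. By Lemma~\ref{lem:link}, no $A_w$ with $w\in S$ meets an $A_{w'}$ with $w'\notin S$. Proposition~\ref{prop:meet} then forces $S=\Omega$, and Lemma~\ref{lem:deform} gives $C=Y$.
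\end{proof}

\end{document}
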